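\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{utheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{construction}[lemma]{Construction}

\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ch}{ch}
\newcommand{\bun}{{\rm Bun}}
\newcommand{\sln}{{{\rm SL}_n}}
\newcommand{\gln}{{{\rm GL}_n}}
\newcommand{\gm}{{\mathbb G}_m}
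\newcommand{\E}{{\mathscr E}}
\newcommand{\V}{{\mathscr V}}
\newcommand{\cS}{{\mathscr S}}
\newcommand{\T}{{\mathscr T}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\sG}{{\mathfrak G}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\HH}{{\rm H}}

\begin{document}

\title[$\sln$-bundles over an arbitrary curve]{The essential dimension of the moduli stack of $\sln$-bundles over an arbitrary curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the essential dimension of the full moduli stack of $\sln$-bundles on a curve of genus at least two, over any field and without assuming a rational point. The bound is an equality when $n$ is a prime power, and for every $n$ we compute the essential $p$-dimension at each prime $p$ dividing $n$. The answer depends on the index of the curve. The main step is a formula for the index of the generic gerbe, which can exceed both its period and the rank. Curves of genus zero and one are also treated.
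\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be any field and let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\Bbbk$. Fix $n\ge 2$ and a line bundle $\xi$ of degree $d$ on $X$. This paper is about the essential dimension of the stacks
\[
\bun^{s,\xi}_\sln\subseteq \bun^{ss,\xi}_\sln\subseteq \bun^{\xi}_\sln
\]
of stable, semistable and arbitrary rank $n$ bundles $\E$ equipped with an isomorphism $\phi:\det\E\to\xi$.

Dhillon and Lemire \cite[Theorem 11.1]{DL} bounded $\ed(\bun^\xi_\sln)$ by a function with leading terms $n^4/4+n^3g^2/12$. They assume that $g\ge2$, that $\Bbbk$ has characteristic zero and that $X$ has a rational point. For bundles without fixed determinant, better bounds were found by Biswas, Dhillon and Lemire \cite{BDL} and then by Biswas, Dhillon and Hoffmann \cite{BDH}. The bound in \cite{BDH} is sharp when $\gcd(n,d)$ is a prime power. Dhillon and Valluri \cite{DV} computed the corresponding essential $p$-dimension, and symplectic bundles are considered in \cite{DRC}. The sharp results of \cite{BDH} and \cite{DV} again need a rational point.

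We remove all three hypotheses of \cite{DL}. For a pointed curve of genus at least two, our theorem is the fixed determinant counterpart of \cite{BDH} and \cite{DV}. Without a point the answer changes. The stable bundles form a gerbe over their moduli space, with generic Brauer class $\alpha$. In \cite{DL} the index of $\alpha$ is found by showing that it equals the period, which is $\gcd(n,d)$ by the work of Drezet and Narasimhan \cite{DN}. On a general curve the index can be larger than the period, so line bundles do not detect it. We compute it from the $K$-theory of a quot scheme. A related question for Picard schemes of certain degenerate curves was studied by Ma \cite{Ma}. To pass to the full stack we use the method of \cite{BDH}, with finer estimates to make up for the missing point.

The paper is arranged as follows. Section 2 collects facts on essential and canonical dimension, and Section 3 accounts for the isomorphism $\phi$. The generic gerbe is introduced in Section 4. Section 5 proves a congruence in the $K$-theory of the quot scheme, from which Section 6 deduces the index of $\alpha$. The stable locus is handled in Section 7 and the full stack in Sections 8 and 9. Section 10 computes the essential dimension in genus zero and all essential $p$-dimensions in genus one.

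To state the main result, let $\iota$ be the index of $X$, that is, the greatest common divisor of the degrees of its closed points. Write $m_p$ for the largest power of a prime $p$ dividing $m$, and put
\[
h=\prod_{p\mid n}\gcd\bigl(n\iota,\ d+n(1-g)\bigr)_p .
\]
If $X$ has a rational point then $h=\gcd(n,d)$. We write $\cd$ for canonical dimension. The following combines Theorems \ref{t:index} and \ref{t:main}.

\begin{utheorem}
Let $g\ge 2$. Then $\ind(\alpha)=h$ and
\[
\ed(\bun^\xi_\sln)=(n^2-1)(g-1)+1+\cd(\alpha)\le (n^2-1)(g-1)+1+\sum_{p\mid n}(h_p-1).
\]
For every prime $p\mid n$ we have $\ed_p(\bun^\xi_\sln)=(n^2-1)(g-1)+h_p$. If $n$, or just $h$, is a power of a prime, then
\[
\ed(\bun^\xi_\sln)=(n^2-1)(g-1)+h .
\]
\end{utheorem}

For example, take ${\rm SL}_2$-bundles with trivial determinant in genus $g=2^a+1\ge3$. The essential dimension is $3g-1$ on a pointed curve and $5g-5$ on the generic curve.

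When $h$ has several prime factors we do not determine $\cd(\alpha)$. Our upper bound is then an equality exactly when $\alpha$ satisfies the formula conjectured by Colliot-Th\'el\`ene, Karpenko and Merkurjev \cite{CKM}.

\section*{Notation and Conventions}

\begin{itemize}
\item $\iota$ is the index of $X$. It divides the degree of every line bundle on $X$, so it divides $d$ and $2g-2$.
\item $\chi_0=d+n(1-g)$ and $N=(n^2-1)(g-1)$.
\item $\bun^\xi_\gln$ is the stack of rank $n$ bundles whose determinant is the point $\xi$ of the Picard scheme.
\item For a bundle $\E$ on $X_K$, $\sG(\E)$ is its residual gerbe in the stack of vector bundles. The residue field $\Bbbk(\E)\subseteq K$ is the field of moduli. It lies in every field of definition of $\E$.
\item $\E$ is simple if $\End(\E)=K$. Stable means geometrically stable.
\item $\SB(\beta)$ is the Severi--Brauer variety of the division algebra with class $\beta$, and $R_{l/F}$ is Weil restriction.
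\end{itemize}

\section{Essential dimension and canonical dimension}

Let $a$ be an object of a stack over a field $K\supseteq\Bbbk$. Its essential dimension $\ed(a)$ is the least transcendence degree over $\Bbbk$ of a subfield to which it descends. Its essential $p$-dimension $\ed_p(a)$ is the minimum of $\ed(a_{K'})$ over finite extensions $K'/K$ of degree prime to $p$. For the stack one takes the supremum over all objects. We write $\ed_F$ when the base field is $F$.

Let $Z$ be a smooth projective geometrically integral variety over a field $F$. Its canonical dimension $\cd(Z)$ is the least transcendence degree over $F$ of a subfield of $F(Z)$ over which $Z$ has a point. Allowing subfields of finite extensions of $F(Z)$ of degree prime to $p$ gives $\cd_p(Z)$. We call $Z$ \emph{$p$-incompressible} if $\cd_p(Z)=\dim Z$.

The following facts can be found in \cite{KM} and \cite{Mer}. None of these invariants increases when the base field is extended. The number $\cd_p(Z)$ depends only on the class of fields over which $Z$ has a zero-cycle of degree prime to $p$. If $Z(K)\ne\emptyset$, then $Z$ has a point over a subfield of $K$ of transcendence degree at most $\cd(Z)$. The same holds with $\cd_p(Z)$ after a prime to $p$ extension of $K$. For $\beta\in\Br(F)$ we put $\cd(\beta)=\cd(\SB(\beta))$, and likewise for $\cd_p$.

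\begin{theorem}\label{t:cd}
\begin{enumerate}
\item If $\beta\in\Br(F)$ has index $m$, then $\cd_p(\beta)=m_p-1$ and $\cd_p(\beta)\le\cd(\beta)\le\sum_{\ell\mid m}(m_\ell-1)$, the sum being over primes.
\item Let $l/F$ be Galois of degree $p$, and let $\beta\in\Br(l)$ be $p$-primary and Galois invariant. Then $R_{l/F}\SB(\beta)$ is $p$-incompressible.
\item A product of projective homogeneous varieties is $p$-incompressible if each factor is $p$-incompressible over the function field of the product of the others.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1) see \cite{K00}, \cite{KM} and \cite[\S1]{CKM}. Part (2) is a case of the theorem of Karpenko and Reichstein \cite{KR} on balanced algebras. Part (3) follows by induction from the case of two factors, proved in \cite{K16}.
\end{proof}

Parts (2) and (3) are used only in genus one.

\begin{lemma}\label{l:spec}
Let $R$ be a regular local ring with fraction field $K$ and residue field $\kappa$, and let $\beta\in\Br(R)$. Then $\ind(\beta_\kappa)$ divides $\ind(\beta_K)$, and $\cd(\beta_\kappa)\le\cd(\beta_K)$.
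\end{lemma}

\begin{proof}
By induction on the dimension we may take $R$ to be a discrete valuation ring. Let $P$ be a Severi--Brauer scheme of class $\beta$. A closed point of $P_K$ specializes to a zero-cycle of the same degree, which gives the first claim.

Choose a rational self-map of $P_K$ whose image has dimension $\cd(\beta_K)$, and let $Y\subseteq P$ be the closure of the image. By properness the map extends over the generic point of $P_\kappa$. It sends that point into $Y_\kappa$, which has dimension $\cd(\beta_K)$.
\end{proof}

\section{From $\gln$ to $\sln$}

\begin{lemma}\label{l:det}
Let $(\E,\phi)$ be an object of $\bun^\xi_\sln$ over a field. Then $\ed(\E,\phi)\le\ed(\E)+1$. If $\E=L\oplus\E'$ with $L$ a line bundle, then $\ed(\E,\phi)\le\ed(\E')$. The same holds for $\ed_p$.
\end{lemma}

\begin{proof}
Any descent of $\E$ has determinant isomorphic to $\xi$, and two choices of $\phi$ differ by one scalar. In the second case $L\cong\xi\otimes(\det\E')^{-1}$ descends along with $\E'$, and the scalar is absorbed by an automorphism of $L$.
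\end{proof}

The next lemma shows when the extra scalar is really needed. It adapts the comparison between $\mu_n$-gerbes and $\gm$-gerbes in \cite{BRV}.

\begin{lemma}\label{l:extra}
Let $F/\Bbbk$ be finitely generated, let $Z$ be smooth, projective and geometrically integral over $F$, and put $K=F(Z)$. Let $(\E,\phi)$ be an object over $K$ such that $F$ is an algebraic extension of $\Bbbk(\E)$. Suppose that, for a prime $p$:
\begin{enumerate}
\item $Z$ has a point over every extension of $F$ over which $\sG(\E)$ has an object;
\item if $K'\supseteq K$ has a discrete valuation $v$, trivial on $K$, whose residue field has finite degree prime to $p$ over $K$, then $p\mid v(\det a)$ for all $a\in\Aut(\E_{K'})$.
\end{enumerate}
Then the object $(\E,t\phi)$ over $K(t)$ satisfies
\[
\ed_p(\E,t\phi)\ge\trdeg_\Bbbk F+\cd_p(Z)+1,\qquad \ed(\E,t\phi)\ge\trdeg_\Bbbk F+\cd(Z)+1 .
\]
\end{lemma}

\begin{proof}
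Let $K'/K(t)$ have degree prime to $p$, and suppose the object descends to $(\E_0,\phi_0)$ over $K_0\subseteq K'$. As $F$ is algebraic over $\Bbbk(\E)\subseteq K_0$, we may assume $F\subseteq K_0$. Extend the $t$-adic valuation to a normalized valuation $v$ of $K'$ whose ramification index and residue degree are prime to $p$. Let $\kappa$ be its residue field.

By (1) and properness, $Z$ has a point over the residue field of $v|_{K_0}$. This subfield of $\kappa$ therefore has transcendence degree at least $\cd_p(Z)$ over $F$. It remains to show that $v$ is nontrivial on $K_0$.

Suppose it is trivial. Then $K$ and $K_0$ both lie in the completed valuation ring $\widehat\cO$, and $\E$ and $\E_0$ give two objects of $\sG(\E)$ over this $F$-algebra. They are isomorphic over $\kappa$, because any two objects of $\sG(\E)$ over a field are isomorphic \cite[Corollary 5.4]{BDH}. Their scheme of isomorphisms is a torsor under the smooth group $\Aut(\E)$, so they are isomorphic over $\widehat\cO$. Compare this isomorphism with the one over $K'$ that matches $\phi_0$ with $t\phi$. We obtain an automorphism $a$ of $\E$ over the completion of $K'$ with $v(\det a)=\pm v(t)$. Since $v(t)$ is prime to $p$, this contradicts (2).

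For the second inequality take $K'=K(t)$.
\end{proof}

\section{Twisted sheaves and the generic gerbe}

Let $g\ge2$. The stack $\bun^\xi_\gln$ is smooth and geometrically irreducible. Its open substack of simple bundles is a $\gm$-gerbe over a smooth quasi-separated algebraic space $\widetilde M$ of dimension $N$, see \cite{AK}. The moduli space $M$ of stable bundles is open and dense in $\widetilde M$. Each point $x\in\widetilde M$ thus carries a class $\alpha_x\in\Br(\Bbbk(x))$. We write $\alpha$ for the class at the generic point.

A twisted sheaf on a $\gm$-gerbe is a coherent sheaf on which the inertia acts with weight one. Over a field, there is a twisted sheaf of rank $m$ if and only if the index divides $m$ \cite[Proposition 3.1.2.1]{Lie}. The argument of \cite[\S7]{DL} gives the following.

\begin{lemma}\label{l:divides}
The period of $\alpha_x$ divides $\gcd(n,d)$ and its index divides $h$.
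\end{lemma}

\begin{proof}
Let $\E$ be the universal bundle over the gerbe at $x$. The spaces $\HH^0(\E)$, $\HH^1(\E)$ and $\HH^0(\E|_z)$, for closed points $z\in X$, are twisted sheaves. So the index divides $\chi_0$ and $n\iota$. The lines $\Hom(\xi,\det\E)$ and $\det R\Gamma(\E)$ have weights $n$ and $\chi_0$, so the period divides $\gcd(n,\chi_0)=\gcd(n,d)$. Finally, period and index have the same prime factors.
\end{proof}

\section{The $K$-theory of the quot scheme}

Until Proposition \ref{p:const} inclusive, we allow any $n\ge1$, any $g$, and any positive multiple $d$ of $\iota$. Let $Q$ be the quot scheme of length $d$ torsion quotients of $\cO_X^n$. It is smooth and projective of dimension $nd$ over $\Bbbk$. Write
\[
0\to\cS\to\cO^n\to\T\to0
\]
for the universal sequence on $X\times Q$, and $\pi$ for the projection to $Q$.

Fix a prime $p$ and put $q=\gcd(n\iota,\chi_0)_p$. Since $\iota\mid d$, there is a bundle $\E_0$ of rank $n$ and degree $d$ on $X$ itself. Put $\V_0=\pi_*(\E_0\otimes\T)$.

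\begin{lemma}\label{l:newton}
If $\gamma\in K_0(Q)$ and $p\nmid j$, then $q$ divides $\chi(Q,\gamma\cdot\lambda^j\V_0^\vee)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of $x\in K_0(Q)$ with $q\mid\chi(Q,\gamma x)$ for all $\gamma$. It is an ideal, and if $jx\in I$ with $p\nmid j$ then $x\in I$.

Let $\psi^i$ be the Adams operations, with $\psi^{-1}$ the duality. By Grothendieck--Riemann--Roch, $\ch\V_0=\pi_*((n+z)\ch\T)$, where $z$ is a rational zero-cycle of degree $\chi_0$ on $X$. The operation $\psi^i$ multiplies $\ch_r$ by $i^r$, and $\pi_*$ lowers codimension by one. Hence
\[
i\,\ch(\psi^i\V_0)=\pi_*\bigl((n+iz)\ch(\psi^i\T)\bigr).
\]
Let $G\in K_0(X)$ be the pushforward of $\pi^*\gamma\cdot\psi^i\T$ to $X$. Applying Riemann--Roch again gives
\[
i\,\chi(Q,\gamma\cdot\psi^i\V_0)=\int_X(n+iz)\ch G=n\deg G+i\chi_0\rk G .
\]
The class $G$ is defined over $\Bbbk$, so $\iota\mid\deg G$ and $q$ divides the right side. Thus $\psi^i\V_0^\vee=\psi^{-i}\V_0$ lies in $I$ whenever $p\nmid i$.

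Now use Newton's identity
\[
j\,\lambda^j\V_0^\vee=\sum_{i=1}^j(-1)^{i-1}\psi^i\V_0^\vee\cdot\lambda^{j-i}\V_0^\vee .
\]
If $p\nmid j$, then in each term $i$ or $j-i$ is prime to $p$. The lemma follows by induction on $j$.
\end{proof}

\begin{construction}\label{c:family}
The element $1-y$ is nilpotent in $R=(\ZZ/q)[y]/(y^p-1)$. Fix $c\ge1$ with $(1-y)^{c+1}=0$ in $R$. We get a ring homomorphism
\[
K_0(\PP^c)=\ZZ[y]/(1-y)^{c+1}\longrightarrow R,\qquad y=[\cO(-1)].
\]
Call a class on $\PP^c$ \emph{constant} if its image lies in $\ZZ/q$. The constant classes form a subring. The class of $\cO(1)^{\oplus m}$ is constant if and only if $q\mid m$.

Let $\Omega\supseteq\Bbbk$ be algebraically closed and let $\E$ be a bundle of rank $n$ and degree $d$ on $X_\Omega$. Suppose that $\Lambda\cong\PP^c_\Omega$ is a linear subspace of the space of lines in $\Hom(\E^\vee,\cO^n)$ consisting of injective maps. It defines a morphism $f:\Lambda\to Q$ with $f^*\cS=\E^\vee\boxtimes\cO(-1)$. We call $f$ a \emph{linear family} for $\E$.

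If $\E$ is stable and $d/n>2g-1+c$, a linear family exists. Indeed, evaluation of $\HH^0(\E)^n$ at $c+1$ distinct points of $X_\Omega$ is then surjective. A non-injective map has vanishing determinant at all these points. So the non-injective maps have codimension at least $c+1$, and a general $\Lambda$ avoids them.
\end{construction}

The next proof uses a Koszul resolution of a graph, in the manner of Ellingsrud and Str\o mme \cite{ES}.

\begin{proposition}\label{p:const}
If $f$ is a linear family and $\gamma\in K_0(Q)$, then $f^*\gamma$ is constant.
\end{proposition}

\begin{proof}
The sheaf $\V=\pi_*(\E\otimes\T)$ on $Q_\Omega$ is locally free of rank $nd$. The composite $\E^\vee\boxtimes\cO(-1)\to\cO^n\to\T$ gives a section of $\cO(1)\boxtimes\V$ on $\Lambda\times Q_\Omega$. A surjection between flat quotients of the same length is an isomorphism, so the zero scheme of this section is the graph of $f$. The graph has codimension $nd$, so the Koszul complex resolves it. Therefore
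\[
f^*\gamma=\sum_j(-1)^j\chi(Q_\Omega,\gamma\cdot\lambda^j\V^\vee)\,y^j .
\]
The Chern characters of $\V$ and $\V_0$ are algebraically equivalent by Grothendieck--Riemann--Roch, so we may replace $\V$ by $\V_0$. By Lemma \ref{l:newton}, only the terms with $p\mid j$ survive in $R$.
\end{proof}

We now fix the determinant, and assume $g\ge2$. Let $\T_i\subseteq\T$ be the image of the first $i$ summands of $\cO^n$. For $\mathbf d=(d_1,\dots,d_n)$ with sum $d$, let $Q_{\mathbf d}\subseteq Q$ be the locally closed subscheme on which each $\pi_*(\T/\T_i)$ is locally free of rank $d_{i+1}+\dots+d_n$. These are the strata studied by Bifet \cite{Bif}.

On $Q_{\mathbf d}$ we have $\T_i/\T_{i-1}=\cO_{D_i}$ for effective divisors $D_i$ of degree $d_i$. Given $\T_{i-1}$ and $D_i$, the choice of the quotient $\T_i$ of $\cO^i$ amounts to a homomorphism $\cO(-D_i)\to\T_{i-1}$. Thus
\[
Q_{\mathbf d}\longrightarrow B_{\mathbf d}=\Div^{d_1}\times\dots\times\Div^{d_n}
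\]
is a tower of vector bundles.

Let $Q^\circ\subseteq Q$ be the open set where $d_1\ge2g-1$. The determinant gives morphisms $Q\to\Div^d\to\Pic^d$. For a scheme $Y$ over $\Pic^d$, write $Y^\xi$ for the fibre over $\xi$. When $d_1\ge 2g-1$ the Abel--Jacobi map of $\Div^{d_1}$ is smooth, so $B_{\mathbf d}$ and $Q_{\mathbf d}$ are smooth over $\Pic^d$. It follows that $Q^\circ\to\Pic^d$ has surjective differential everywhere, and so $Q^{\circ,\xi}$ is smooth. Let $\eta$ denote the pullback of $\cO(1)$ from the projective space $|\xi|=(\Div^d)^\xi$.

\begin{lemma}\label{l:gen}
The ring $K_0(Q^{\circ,\xi})$ is generated by $\eta^{\pm1}$ and the image of $K_0(Q)$.
\end{lemma}

\begin{proof}
Write $G_0$ for the Grothendieck group of coherent sheaves. Let $Y\subseteq Q^\circ$ be a locally closed union of strata. Derived restriction along the regular embedding $\{\xi\}\to\Pic^d$ gives a map
\[
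G_0(Y)[\eta^{\pm1}]\longrightarrow G_0(Y^\xi),
\]
and these maps are compatible with localization sequences. We claim that they are surjective.

The lengths of the $\T/\T_i$ are upper semicontinuous, so $Y$ contains a closed stratum. By induction we may therefore assume $Y=Q_{\mathbf d}$. By homotopy invariance we may replace $Y$ by $B_{\mathbf d}$. Now $B_{\mathbf d}^\xi$ is a projective bundle over $\prod_{i\ge2}\Div^{d_i}$, with fibres $|\xi(-D_2-\dots-D_n)|$, and $\eta$ is $\cO(1)$ on the fibres. The projective bundle theorem proves the claim.

Finally, $K_0(Q)$ surjects onto $G_0(Q^\circ)$.
\end{proof}

\section{The index of the generic gerbe}

\begin{theorem}\label{t:index}
If $g\ge2$ then $\ind(\alpha)=h$.
\end{theorem}

\begin{proof}
Let $m=\ind(\alpha)$ and let $p\mid n$. By Lemma \ref{l:divides} it is enough to show that $q=h_p$ divides $m$. Tensoring with a line bundle on $X$ preserves the gerbe and changes $\chi_0$ by a multiple of $n\iota$. So it changes neither $m$ nor $q$, and we may assume $d/n>2g-1+c$.

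Let $\E$ be the generic stable bundle, over an algebraic closure of $\Bbbk(M)$, and let $f$ be a linear family for $\E$. At a point in the image of $f$, the line bundle $\cO(-D_1)$ is a subsheaf of the stable bundle $\E^\vee$. So $d_1>d/n$, and $f$ maps into $Q^{\circ,\xi}$. The map $\Lambda\to|\xi|$ is given by determinants of size $n$. Hence $f^*\eta=y^{-n}$, whose image in $R$ is $1$ because $p\mid n$. By Proposition \ref{p:const} and Lemma \ref{l:gen}, every class on $Q^{\circ,\xi}$ pulls back to a constant class.

The open part of $Q^{\circ,\xi}$ where $\cS^\vee$ is stable maps to $M$. Let $U$ be its generic fibre. The bundle $\cS^\vee$ defines a morphism from $U$ to the generic gerbe, and $f$ factors through $U$. Pull a twisted sheaf of rank $m$ back to $U$, and extend it to a coherent sheaf $W$ on $Q^{\circ,\xi}$. The twisted sheaf has weight one and $f^*\cS^\vee=\E\boxtimes\cO(1)$, so $f^*[W]=[\cO(1)^{\oplus m}]$. This class is constant, and therefore $q\mid m$.
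\end{proof}

The rank one version will be needed in Section \ref{s:low}.

\begin{proposition}\label{p:pic}
If $g=1$, the class $\beta$ of the Picard stack at the generic point of $\Pic^0$ has index $\iota$.
\end{proposition}

\begin{proof}
The index divides $\iota$, as in Lemma \ref{l:divides}. Identify $\Pic^0$ with $\Pic^d$ by means of a line bundle on $X$ of large degree $d$. Take $n=1$ and any prime $p$, so that $q=\iota_p$. Now repeat the last paragraph of the preceding proof for $Q\to\Pic^d$, using Proposition \ref{p:const}.
\end{proof}

\section{The stable locus}

\begin{theorem}\label{t:stable}
Let $g\ge2$ and let $p\mid n$. The stack $\bun^{s,\xi}_\sln$ has essential dimension $N+1+\cd(\alpha)$ and essential $p$-dimension $N+h_p$. So does the larger stack of simple bundles.
\end{theorem}

\begin{proof}
For the lower bounds apply Lemma \ref{l:extra} to $F=\Bbbk(M)$, $Z=\SB(\alpha)$ and the generic bundle. Condition (1) holds by the definition of $\alpha$. Condition (2) holds because automorphisms are scalars, so their determinants are $n$th powers. By Theorems \ref{t:cd} and \ref{t:index} we have $\cd_p(\alpha)=h_p-1$.

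For the upper bounds let $\E$ be a simple bundle on $X_K$, lying over $x\in\widetilde M$. It descends to any subfield of $K$ that contains $\Bbbk(x)$ and splits $\alpha_x$. Hence $\ed(\E)\le N+\cd(\alpha_x)$, and $\ed_p(\E)\le N+h_p-1$ by Lemma \ref{l:divides}. As $\widetilde M$ is quasi-separated, $x$ has an \'etale neighbourhood which is a scheme and has the same residue field at $x$. Lemma \ref{l:spec} applied there gives $\cd(\alpha_x)\le\cd(\alpha)$. Lemma \ref{l:det} completes the proof.
\end{proof}

\section{Fields of definition of a bundle}

In this section $g\ge1$ and $\E$ is a bundle of any rank $r$ on $X_K$. Let $s$ be the number of isomorphism classes of indecomposable summands of $\E_{\bar K}$.

\begin{construction}\label{c:blocks}
Let $F\subseteq K$ be an algebraic extension of $\Bbbk(\E)$. By \cite[Theorem 5.3]{BDH} there are a bundle $V$ on $X_F$ and an integer $e\ge1$ with $V_K\cong\E^{\oplus e}$, having the following property. The bundle $\E$ descends to a field $K'$ between $F$ and $K$ if and only if the free module of rank one over $\End(V)\otimes_FK'$ is a sum of $e$ isomorphic modules.

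Write $V=\bigoplus V_i^{\oplus n_i}$ with the $V_i$ indecomposable and pairwise non-isomorphic. Let $D_i$ be the division algebra $\End(V_i)/{\rm rad}$, let $l_i$ be its centre, and let $\delta_i$ be the denominator of $n_i/e$. By \cite[Propositions 3.2--3.6]{BDH}, $\delta_i$ divides $\deg D_i$ and
\begin{equation}\label{e:bdh}
\ed_F(\E)\le\sum_i\frac1{\delta_i}\Bigl(1-\frac1{\delta_i}\Bigr)\dim_FD_i .
\end{equation}
Using \cite[Corollary 3.8]{BDH} for the last step instead gives
\begin{equation}\label{e:bdhp}
\ed_F(\E)\le\sum_i[l_i:F]\sum_{p}(\deg D_i/\delta_i)_p^2\bigl((\delta_i)_p-1\bigr).
\end{equation}
None of these results needs a rational point.

For $i\ne j$ all composites $V_i\to V_j\to V_i$ lie in a nilpotent ideal, so $V_i$ and $V_j$ have no common summand over $K$. By the Krull--Schmidt theorem, $\E=\bigoplus\E_i$ with $\E_i^{\oplus e}\cong (V_i)_K^{\oplus n_i}$. We put $w_i=\dim_FD_i/\delta_i$.
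\end{construction}

\begin{lemma}\label{l:w}
If $\End(V_i)$ acts on a bundle $W$ on $X_F$, then $\dim_FD_i$ divides $\iota\rk W$ and $\chi(W)$. The integer $w_i$ divides $\iota\rk\E_i$ and $\chi(\E_i)$. Moreover $\ed_F(\E)\le\sum w_i-s$.
\end{lemma}

\begin{proof}
The only simple $\End(V_i)$-module is $D_i$, so $\dim_FD_i$ divides the dimension of every finite-dimensional module. Apply this to $\HH^0(W)$, $\HH^1(W)$ and $\HH^0(W|_z)$ for closed points $z\in X$. This proves the first statement. The second follows, since the rank and Euler characteristic of $\E_i$ are $n_i/e$ times those of $V_i$.

Since $\delta_i\le\deg D_i$, the $i$th term of \eqref{e:bdh} is at most $w_i-[l_i:F]$. The algebra $\End(V)\otimes\bar K$ has exactly $s$ simple quotients, and $D_i\otimes_F\bar K$ has at most $[l_i:F]$. So $s\le\sum[l_i:F]$.
\end{proof}

Let $\E'$ be an indecomposable bundle over an algebraically closed field, and let $\varphi$ be a general nilpotent endomorphism of it. The ranks $r_1\ge r_2\ge\cdots$ of the sheaves ${\rm im}\,\varphi^{i-1}/{\rm im}\,\varphi^i$ form a partition of $\rk\E'$. The moduli count of \cite[\S6]{BDH} states that
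\begin{equation}\label{e:moduli}
\trdeg_\Bbbk\Bbbk(\E')\le1+(g-1)\sum r_i^2 .
\end{equation}
This statement is unchanged if $\Bbbk$ is replaced by its algebraic closure.

Define the \emph{type} of $\E$ to be the union of these partitions over all indecomposable summands of $\E_{\bar K}$, counted with multiplicity. It is a partition of $r$, and it has a single part exactly when $\E$ is simple. Let $b(\E)$ be the sum of the squares of its parts.

\begin{proposition}\label{p:count}
We have
\[
\trdeg_\Bbbk\Bbbk(\E)\le s+(g-1)b(\E),\qquad \ed(\E)\le(g-1)b(\E)+\sum w_i .
\]
If $\det\E\cong\xi$, both bounds can be lowered by $g$.
\end{proposition}

\begin{proof}
The first bound follows by adding \eqref{e:moduli} over the distinct summands. The second then follows from Lemma \ref{l:w}.

Suppose $\det\E\cong\xi$, and let $L$ be the generic line bundle of degree zero over an algebraic closure of $K(\Pic^0)$. The determinant of $\E\otimes L$ is $\xi\otimes L^r$, and multiplication by $r$ on $\Pic^0$ is finite. So $L$, and then $\E$, are defined over the algebraic closure of $\Bbbk(\E\otimes L)$. The fields $\Bbbk(\E)$ and $\Bbbk(L)$ are algebraically independent, whence
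\[
\trdeg_\Bbbk\Bbbk(\E)+g\le\trdeg_\Bbbk\Bbbk(\E\otimes L)\le s+(g-1)b(\E).\qedhere
\]
\end{proof}

\section{The full moduli stack}

In this section $g\ge2$, so that $\iota\le2(g-1)$.

\begin{proposition}\label{p:nonsimple}
Let $\E$ be a bundle on $X_K$ of rank $n$ and determinant $\xi$ which is not simple. Then $\ed(\E)\le N$ if $n\ge3$, and $\ed(\E)\le N+h-1$ if $n=2$.
\end{proposition}

\begin{proof}
Use Construction \ref{c:blocks} with $F=\Bbbk(\E)$. By Lemma \ref{l:w} we have $\sum w_i\le2n(g-1)$. Let $(t_1,\dots,t_u)$ be the type of $\E$, so that $u\ge2$ and
\[
n^2-b(\E)=2\sum_{i<j}t_it_j .
\]
If $u\ge3$, the sum is at least $t_1t_2+t_2t_3+\dots+t_ut_1\ge n$. If $u=2$ and $t_1,t_2\ge2$, it is again at least $n$. In these cases Proposition \ref{p:count} gives $\ed(\E)\le n^2(g-1)-g<N$.

We are left with the type $(n-1,1)$, for which $b(\E)=n^2-2n+2$.

\smallskip
\noindent\underline{Case I: $\E$ is decomposable over $K$.}
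Then $\E=L\oplus\E'$ with $L$ a line bundle. By Lemma \ref{l:det} and Proposition \ref{p:count},
\[
\ed(\E)\le\ed(\E')\le(g-1)(n-1)^2+2(n-1)(g-1)=N .
\]

In the remaining cases $\E$ is indecomposable, so $V=V_1^{\oplus n_1}$. We drop the subscript from $D_1$, $l_1$, $\delta_1$ and $w_1$. Let $J$ be the radical of $\End(V_1)$.

\smallskip
\noindent\underline{Case II: $J\ne0$.}
The algebra $\End(V_1)$ acts on $JV_1$ and on $V_1/JV_1$ modulo torsion. Both bundles are nonzero, since $J$ is nonzero and nilpotent. One of them has rank at most $\frac12\rk V_1$, so $\dim_FD\le\frac12\iota\rk V_1$ by Lemma \ref{l:w}. As $\rk V_1\le n\delta$, we get $w\le n(g-1)$. Hence
\[
\ed(\E)\le(g-1)(n^2-n+2)-g<N .
\]

\smallskip
\noindent\underline{Case III: $J=0$.}
Put $\Delta=\deg D$. Then $V_1$ is a vector bundle on $X_l$, and $D\otimes_F\bar K$ is the algebra of $\Delta\times\Delta$ matrices over $l\otimes_F\bar K$. So $(V_1)_{\bar K}=W^{\oplus\Delta}$, where $\End(W)=l\otimes_F\bar K$ and the generic fibre of $W$ is free over $l\otimes_F\bar K(X)$. By the Krull--Schmidt theorem, $m=n_1\Delta/e$ is an integer and $\E_{\bar K}\cong W^{\oplus m}$. Thus $m[l:F]$ divides $n$. It is at least $2$, because $\E$ is not simple.

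We claim that every part of the type is at most $n/2$. If $l/F$ is separable, then $\E_{\bar K}$ is a sum of $m[l:F]$ bundles of equal rank, and the claim is clear. Otherwise choose $a\in l$ inseparable over $F$. The generic fibre of each indecomposable summand of $W$ is free over a local factor $\bar K(X)[x]/(x^j)$ of $F(a)\otimes_F\bar K(X)$, with $j\ge2$. The kernel of $x$ has at most half the rank of the summand. The same then holds for a general nilpotent endomorphism, and the claim follows.

Therefore $n-1\le n/2$, so $n=2$ and $m[l:F]=2$. We have
\[
\dim_FD=2\Delta^2/m,\qquad\rk V_1=2\Delta/m,\qquad\chi(V_1)=\chi_0\Delta/m .
\]
Lemma \ref{l:w} gives $\Delta\mid\iota$ and $2\Delta\mid\chi_0$. So $2\Delta_2\le h$, and the odd part of $\Delta$ is at most $g-1$. Since $\Delta/\delta=\gcd(m,\Delta)$, inequality \eqref{e:bdhp} yields
\[
\ed_F(\E)\le m[l:F]\sum_p(\Delta_p-1)\le(h-2)+2(g-2).
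\]
Finally $\trdeg_\Bbbk F\le g$ by Proposition \ref{p:count}. Hence $\ed(\E)\le3g-6+h\le N+h-1$.
\end{proof}

\begin{theorem}\label{t:main}
Let $g\ge2$. Each of the stacks $\bun^{s,\xi}_\sln$, $\bun^{ss,\xi}_\sln$ and $\bun^\xi_\sln$ has essential dimension
\[
N+1+\cd(\alpha)\le N+1+\sum_{p\mid n}(h_p-1),
\]
and essential $p$-dimension $N+h_p$ for every prime $p\mid n$. If $h$ is a power of a prime, including the case $h=1$, the essential dimension is $N+h$.
\end{theorem}

\begin{proof}
If $n=2$ then $h$ is a power of $2$ and $\cd(\alpha)=h-1$. So by Proposition \ref{p:nonsimple} and Lemma \ref{l:det}, objects that are not simple never exceed the values found in Theorem \ref{t:stable}. The remaining statements follow from Theorems \ref{t:cd} and \ref{t:index}.
\end{proof}

\begin{example}
Since $h\le n\iota$, every curve of genus $g\ge2$ satisfies
\[
\ed(\bun^\xi_\sln)\le(n^2+2n-1)(g-1).
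\]
This bound can be attained. The generic curve of genus $g\ge3$ has index $2g-2$, because its Picard group is generated by the canonical bundle $\omega$ (see \cite{Sch}). On that curve take $n$ and $g-1$ to be powers of $2$, and $\xi=\omega^{n/2}$. Then $\chi_0=0$ and $h=2n(g-1)$, while the period of $\alpha$ divides $n$.
\end{example}

Having no need of a rational point, we can also let the curve vary.

\begin{corollary}
Suppose that ${\rm char}(\Bbbk)=0$, $g\ge3$ and $n$ is a power of a prime $p$. The stack of pairs consisting of a smooth curve of genus $g$ and an $\sln$-torsor on it has essential dimension
\[
(n^2+2)(g-1)+n\,(g-1)_p .
\]
\end{corollary}

\begin{proof}
For trivial $\xi$ we have $h=n\gcd(\iota,g-1)_p$. This is at most $n(g-1)_p$, with equality for the generic curve. Any curve descends to a field of transcendence degree at most $3g-3$ by \cite[Theorem 1.2]{BRV}. Theorem \ref{t:main} over that field gives the upper bound.

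The generic curve has no automorphisms. So a field of definition of a pair lying over it contains the function field of the moduli space of curves, and the descended curve is the pullback of the generic one. Theorem \ref{t:main} over this function field gives the lower bound.
\end{proof}

\section{Curves of genus zero and one}\label{s:low}

\begin{proposition}
If $g=0$ then $\ed(\bun^\xi_\sln)=\iota-1$.
\end{proposition}

\begin{proof}
Here $X$ is a conic, and $\iota$ is $1$ or $2$ according as it has a point or not. Let $(\E,\phi)$ be an object over $K$. If $X(K)\ne\emptyset$, then $X$ has a point over a subfield of transcendence degree at most $\iota-1$. The bundle $\E$ is a sum of line bundles defined over that subfield, and Lemma \ref{l:det} applies.

If $X(K)=\emptyset$, then $\iota=2$. The Harder--Narasimhan filtration splits, and $\E$ is a sum of bundles $\omega^j$ and $W\otimes\omega^j$, where $W$ is the nonsplit extension of $\cO$ by $\omega$. So $\E$ is defined over $\Bbbk$ and $\ed(\E,\phi)\le1$.

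For the lower bound let $\iota=2$, and consider $\cO(a)\oplus\cO(d-a)\oplus\cO^{n-2}$ over $\Bbbk(X)$, with $a$ large and odd. The maximal destabilizing subbundle $\cO(a)$ descends to every field of definition, so $X$ has a point over such a field. As $\Bbbk$ is algebraically closed in $\Bbbk(X)$, that field is transcendental over $\Bbbk$.
\end{proof}

\begin{theorem}
Let $g=1$. Then $\ed(\bun^\xi_\sln)\le n\iota$, and for every prime $p$
\[
\ed_p(\bun^\xi_\sln)=\begin{cases}n\iota_p&\text{if }p\mid\gcd(n,d/\iota),\\(n-1)\iota_p&\text{otherwise.}\end{cases}
\]
In particular $\ed(\bun^\xi_\sln)=n\iota$ if $\iota$ is a power of a prime dividing $\gcd(n,d/\iota)$.
\end{theorem}

\begin{proof}
\noindent\underline{Upper bounds.}
Lemma \ref{l:det} and Proposition \ref{p:count} give $\ed(\E,\phi)\le\sum w_i\le n\iota$.

To bound $\ed_p$ we may pass to a union of prime to $p$ extensions of $K$, and so assume that all finite extensions of $K$ have $p$-power degree. The algebraic closure $F$ of $\Bbbk(\E)$ in $K$ has the same property. With this choice of $F$, each $w_i$ is a power of $p$. It divides $\iota\rk\E_i$ and $\deg\E_i$, so $w_i\le\iota_p\rk\E_i$ and $\ed(\E,\phi)\le n\iota_p$.

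Suppose that $p\nmid\gcd(n,d/\iota)$. If $\E=L\oplus\E'$ with $L$ a line bundle, the same estimate for $\E'$ gives $\ed(\E,\phi)\le\ed(\E')\le(n-1)\iota_p$. Otherwise every $\E_i$ has rank at least $2$. If $w_i=\iota_p\rk\E_i$ for all $i$, then $p\mid\rk\E_i$ and $p\iota_p\mid\deg\E_i$ for all $i$, contrary to our assumption. So some $w_i$ is a power of $p$ smaller than $\iota_p\rk\E_i$, and hence is at most $\iota_p(\rk\E_i-1)$. Again $\sum w_i\le(n-1)\iota_p$.

\smallskip
\noindent\underline{An index estimate.}
Let $e_1,\dots,e_n$ be multiples of $\iota$ with sum $d$. Let $B\subseteq\prod\Pic^{e_j}$ be the fibre of the tensor product over $\xi$, so that $B\cong(\Pic^0)^{n-1}$. The Picard stacks give classes $\beta_1,\dots,\beta_n$ on $B$, whose indices at the generic point divide $\iota$. We claim that at the generic point
\begin{equation}\label{e:comb}
\iota_p\mid\ind\Bigl(\sum a_j\beta_j\Bigr)\quad\text{unless all the $a_j$ are congruent modulo $p$.}
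\end{equation}
Suppose $a_i\not\equiv a_j$. Choose line bundles on $X$ of degrees $e_1,\dots,e_n$ with product $\xi$. Twist the $i$th by the generic point of $\Pic^0$ and the $j$th by its inverse. At this point of $B$ the class is $(a_i-a_j)\beta$. So \eqref{e:comb} follows from Proposition \ref{p:pic} and Lemma \ref{l:spec}.

We combine this with the index reduction formula of Schofield and Van den Bergh \cite{SV}. It says that the index of a class $\gamma$ over the function field of $\prod\SB(\gamma_i)$ is the greatest common divisor of the indices of the classes $\gamma+\sum a_i\gamma_i$.

\smallskip
\noindent\underline{The lower bound $(n-1)\iota_p$.}
Take the $e_j$ distinct, $F=\Bbbk(B)$ and $Z=\prod_{j<n}\SB(\beta_j)$. Over $F(Z)$ the generic point of $B$ is represented by line bundles $L_1,\dots,L_n$. These are the Harder--Narasimhan quotients of $\E=\bigoplus L_j$. So after any extension of $F(Z)$, a field of definition of $\E$ contains $F$ and splits each $\beta_j$. Hence $\ed_p(\E)\ge n-1+\cd_p(Z)$.

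To compute $\cd_p(Z)$, replace each $\beta_j$ by its $p$-primary part. By \eqref{e:comb} with $a_j=1$ and $a_n=0$, this part keeps index $\iota_p$ over the function field of the other factors. Theorem \ref{t:cd} gives $\cd_p(Z)=(n-1)(\iota_p-1)$, as required.

\smallskip
\noindent\underline{The lower bound $n\iota_p$.}
Suppose $p\mid\gcd(n,d/\iota)$. Let $\sigma$ permute the variables of $l=\Bbbk(u_1,\dots,u_p)$ cyclically. The curve $X_l$ still has index $\iota$. For a lower bound we may replace $\Bbbk$ by the fixed field of $\sigma$, so that $l/\Bbbk$ is cyclic of degree $p$.

Choose distinct multiples $e_1,\dots,e_{n/p}$ of $\iota$ with sum $d/p$. Let $F$ be the function field of the subvariety of $\prod R_{l/\Bbbk}\Pic^{e_j}$ on which the product of the norms is $\xi$. Over $l$ this subvariety is the variety $B$ above, with each degree repeated $p$ times. Its $n$ Brauer classes are the conjugates of classes $\beta_1,\dots,\beta_{n/p}\in\Br(lF)$. Put
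\[
Z=\prod_jR_{lF/F}\SB(\beta_j),\qquad K=F(Z).
\]
We obtain line bundles $L_j$ on $X_{lK}$. Let $\E$ be the sum of their direct images on $X_K$. Its determinant is $\xi$. The field $F$ contains $\Bbbk(\E)$ and is algebraic over it, since $\E$ determines the conjugates of the $L_j$ up to order.

We check the conditions of Lemma \ref{l:extra}. The conjugates of $L_j$ are pairwise non-isomorphic. So for any object of $\sG(\E)$, the homomorphisms from $L_j$ to its Harder--Narasimhan quotient of slope $e_j$ form a twisted line, which splits $\beta_j$ after tensoring with $l$. This gives (1). An automorphism of $\E_{K'}$ acts on each such quotient by a unit of $l\otimes K'$, so its determinant is a norm. In the situation of (2), $l$ remains a field after tensoring with the residue field. So norms have valuation divisible by $p$, and (2) holds.

It remains to prove that $\cd_p(Z)\ge n(\iota_p-1)$. Replace each $\beta_j$ by its $p$-primary part, and extend scalars to the function field of $\prod_jR_{lF/F}\SB(\beta_j-\sigma\beta_j)$. This makes each $\beta_j$ Galois invariant. Now pass further to the function field of the factors of $Z$ other than the $j$th. In every class occurring in the index reduction formula for $\beta_j$, the coefficients of the $p$ conjugates of $\beta_j$ add up to $1$. They are therefore not all congruent modulo $p$, and $\beta_j$ keeps index $\iota_p$ by \eqref{e:comb}.

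By parts (2) and (3) of Theorem \ref{t:cd}, the product is $p$-incompressible. Its dimension is $n(\iota_p-1)$. Lemma \ref{l:extra} now gives the lower bound $(n-1)+n(\iota_p-1)+1=n\iota_p$.
\end{proof}

\begin{thebibliography}{CKM}

\bibitem[AK]{AK} A. Altman and S. Kleiman, \emph{Compactifying the Picard scheme}, Adv. Math. 35 (1980).

\bibitem[Bif]{Bif} E. Bifet, \emph{Sur les points fixes du sch\'ema ${\rm Quot}_{\cO_X^r/X/k}$ sous l'action du tore ${\mathbb G}^r_{m,k}$}, C. R. Acad. Sci. Paris 309 (1989).

\bibitem[BDH]{BDH} I. Biswas, A. Dhillon and N. Hoffmann, \emph{On the essential dimension of coherent sheaves}, J. Reine Angew. Math. 735 (2018). Numbering as in arXiv:1306.6432.

\bibitem[BDL]{BDL} I. Biswas, A. Dhillon and N. Lemire, \emph{The essential dimension of stacks of parabolic vector bundles over curves}, J. K-Theory 10 (2012).

\bibitem[BRV]{BRV} P. Brosnan, Z. Reichstein and A. Vistoli, \emph{Essential dimension of moduli of curves and other algebraic stacks}, J. Eur. Math. Soc. 13 (2011).

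\bibitem[CKM]{CKM} J.-L. Colliot-Th\'el\`ene, N. Karpenko and A. Merkurjev, \emph{Rational surfaces and the canonical dimension of ${\rm PGL}_6$}, St. Petersburg Math. J. 19 (2008).

\bibitem[DL]{DL} A. Dhillon and N. Lemire, \emph{Upper bounds for the essential dimension of the moduli stack of $\sln$-bundles over a curve}, arXiv:0908.0309.

\bibitem[DRC]{DRC} A. Dhillon and S. Roy Chowdhury, \emph{On the essential dimension of symplectic vector bundles over curves}, arXiv:2412.05375.

\bibitem[DV]{DV} A. Dhillon and D. Valluri, \emph{On the essential ($p$)-dimension of parabolic bundles on curves}, arXiv:2001.04924.

\bibitem[DN]{DN} J.-M. Drezet and M. S. Narasimhan, \emph{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. 97 (1989).

\bibitem[ES]{ES} G. Ellingsrud and S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993).

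\bibitem[K00]{K00} N. Karpenko, \emph{On anisotropy of orthogonal involutions}, J. Ramanujan Math. Soc. 15 (2000).

\bibitem[K16]{K16} N. Karpenko, \emph{Incompressibility of products of pseudo-homogeneous varieties}, Canad. Math. Bull. 59 (2016).

\bibitem[KM]{KM} N. Karpenko and A. Merkurjev, \emph{Canonical $p$-dimension of algebraic groups}, Adv. Math. 205 (2006).

\bibitem[KR]{KR} N. Karpenko and Z. Reichstein, \emph{A numerical invariant for linear representations of finite groups}, Comment. Math. Helv. 90 (2015).

\bibitem[Lie]{Lie} M. Lieblich, \emph{Twisted sheaves and the period-index problem}, Compos. Math. 144 (2008).

\bibitem[Ma]{Ma} Q. Ma, \emph{Brauer class over the Picard scheme of totally degenerate stable curves}, preprint.

\bibitem[Mer]{Mer} A. Merkurjev, \emph{Essential dimension: a survey}, Transform. Groups 18 (2013).

\bibitem[SV]{SV} A. Schofield and M. Van den Bergh, \emph{The index of a Brauer class on a Brauer--Severi variety}, Trans. Amer. Math. Soc. 333 (1992).

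\bibitem[Sch]{Sch} S. Schr\"oer, \emph{The strong Franchetta conjecture in arbitrary characteristics}, Internat. J. Math. 14 (2003).

\end{thebibliography}

\end{document}
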